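\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}

\title[The sharp random sampling size]{The sharp sampling size for random sampling and reconstruction of concentrated signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{94A20, 94A12, 60D05}
\keywords{Random sampling; reproducing kernel space; sharp threshold; uncertainty principle}

\begin{abstract}
We study signals in the range of an idempotent integral operator that are concentrated on a subset $\Omega$ of a metric measure space and are sampled at i.i.d. positions in $\Omega$. Li, Sun and Xian reconstructed such signals approximately from a multiple of $\mu(\Omega)\ln\mu(\Omega)$ samples when $\Omega$ is a bounded Corkscrew domain. We determine the optimal multiple. It equals $1/s_\infty$, where $s_\infty$ is, roughly, the least measure of a remote set that can carry a signal. For every larger multiple, one linear algorithm is stable with high probability, on any measurable set of large finite measure and in all $L^p$ norms at once. For every smaller multiple and $p>1$, there are sets on which no algorithm is stable, and the same holds for $p=1$ under a mild decay condition. The optimal multiple is $r^{-d}$ for splines of order $r$ on $\mathbb R^d$, and it is zero for shifts of a Gaussian. For a single signal and $p<\infty$, the factor $\ln\mu(\Omega)$ can be replaced by one that depends only on the accuracy and the confidence level.
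\end{abstract}

\maketitle

\section{Introduction}

A basic question in sampling theory is how many samples are needed to recover a signal stably. For sampling positions drawn independently at random, the answer is usually known only up to a constant factor. In this paper we find that factor for concentrated signals in a reproducing kernel space.

Let $(X,\rho,\mu)$ be a metric measure space of dimension $d$, and let
\[
Tf(x)=\int_XK(x,y)f(y)\,d\mu(y)
\]
be an idempotent operator whose kernel is integrable and H\"older continuous in the sense of Assumption \ref{kernel.assump}. Our signals belong to the spaces
\[
V_p=\{f\in L^p:\ Tf=f\},\quad 1\le p\le\infty,
\]
which go back to Nashed and Sun \cite{NS} and include spline spaces and many other shift-invariant spaces \cite{AG}. Write $\|f\|_{p,E}$ for the $p$-norm on a set $E$. The signals that are $\varepsilon$-concentrated on $\Omega\subset X$ form the set
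\[
V_{p,\Omega,\varepsilon}=\{f\in V_p:\ \|f\|_{p,\Omega^c}\le\varepsilon\|f\|_p\}.
\]
They are observed at positions $\Gamma=(\gamma_1,\dots,\gamma_N)$ in $\Omega$. Throughout,
\[
M=\mu(\Omega)\in(0,\infty),\qquad \lambda=N/M,\qquad f|_\Gamma=(f(\gamma_j))_{j=1}^N,
\]
and we call $\Gamma$ \emph{random} if the $\gamma_j$ are i.i.d. with law $M^{-1}\mu|_\Omega$.

Bass and Gr\"ochenig \cite{BG10,BG13} initiated the subject by proving random sampling inequalities for bandlimited signals concentrated on a cube. Reconstruction in $V_p$ was obtained by Li, Sun and Xian \cite[Theorem 4.3 and Corollary 4.4]{LSX}. With the constants $D_1,\kappa,\theta$ of Section \ref{prelim.sec}, their result reads as follows.

\begin{thm}[Li, Sun and Xian]\label{LSX.thm}
Let $\Omega$ be a bounded domain with ${\rm diam}(\partial\Omega)\ge1$ such that $\Omega$ and $\Omega^c$ satisfy the Corkscrew condition with ratio $c\in(0,1)$. Let $\Gamma$ be random, with
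\[
N\ge C_*M\ln\frac{C_*M}{\tau},\qquad C_*=\frac{10^d(2\kappa^2)^{d/\theta}}{c^dD_1}.
\]
Then, with probability at least $1-\tau$, an iterative algorithm recovers every $f\in V_{p,\Omega,\varepsilon}$ from $f|_\Gamma$ with $L^p$ error at most $8\kappa\varepsilon\|f\|_p$.
\end{thm}

Random sampling inequalities are also known for shift-invariant spaces \cite{FX}, for localized reproducing kernel subspaces of $L^p(\mathbb R^d)$ \cite{PS}, and, with $O(M\ln M)$ samples, for Orlicz spaces on groups \cite{RS}. For an $n$-dimensional space satisfying a Nikolskii inequality, $O(n\ln n)$ random samples discretize the $L^p$ norm almost isometrically. This follows from the matrix Chernoff inequality \cite{Tropp} for $p=2$, and it was recently proved by Dai and Kosov \cite{DK} for $p<2$ and by Dai, Kosov and Murasko \cite{DKM} for $2<p<\infty$. Coupon collector examples show that the order $n\ln n$ cannot be lowered in general \cite[Example 4.1]{DKM}.

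These results settle the order of the sampling size in the worst case. To our knowledge, the threshold for a given space $V_p$ has not been identified. The covering arguments in \cite{LSX,RS} ask for a sample in every small ball, and the bounds in \cite{DK,DKM,Tropp} ask for at least $n\ln n$ samples. We show that both requirements can be far from necessary. Our algorithm tolerates holes in the sampling set and fills them in, until they become large enough to hide a signal. The size at which this happens is described by two \emph{critical measures} $0<s_0\le s_\infty\le\infty$, defined in \eqref{s.def}. In a shift-invariant space, both equal the infimum of $\mu\{f\neq0\}$ over the nonzero signals $f\in V_2$.

Our contributions are the following.
(i) For each $t<s_\infty$, a sampling size of $t^{-1}M\ln M$ suffices, with probability tending to one as $M\to\infty$, to reconstruct all concentrated signals stably. The set $\Omega$ need only be measurable, and the algorithm is linear and independent of $p$ and $\varepsilon$ (Theorem \ref{main.thm}).
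(ii) For each $t>s_\infty$, this size is insufficient for any stable algorithm on suitable sets $\Omega$, which can be taken to be cubes in the shift-invariant case. This holds for every admissible kernel if $p>1$, and under a mild decay condition if $p=1$ (Theorem \ref{lower.thm}).
(iii) Unweighted two-sided sampling inequalities hold above the same threshold (Corollary \ref{ineq.cor}).
(iv) For a single signal, $p<\infty$ and $t<s_0$, a size of $t^{-1}M\ln(\tau^{-1}\varepsilon^{-p})$ suffices. This is linear in $M$, and for splines it is optimal, including the leading constant (Theorem \ref{single.thm} and Proposition \ref{spline.prop}).
(v) With a larger, explicit multiple of $M\ln M$ samples, the error constant $8\kappa$ of Theorem \ref{LSX.thm} can be lowered to nearly the operator norm of $T$ (Corollary \ref{explicit.cor}).

Several ingredients are borrowed. The outer iteration is of the approximation-projection type \cite{AF,AG,NS}. The use of an uncertainty principle to restore a missing piece of a signal is due to Donoho and Stark \cite{DS}, and the counting of connected holes is a standard percolation argument. For a single vector in a finite-dimensional Hilbert space, the randomized Kaczmarz method \cite{SV} already avoids the logarithm of the dimension. Uncertainty principles and sharp sampling thresholds also appear together in \cite{Wei}, in the different setting of the Boolean cube.

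Section \ref{prelim.sec} contains the assumptions and introduces the critical measures. Section \ref{det.sec} describes the algorithm and bounds its error for arbitrary sampling positions. Section \ref{random.sec} treats random positions, and Section \ref{example.sec} illustrates the results for splines and Gaussians. The proofs are gathered in Section \ref{proofs.sec}.

\section{Preliminaries on reproducing kernel spaces and critical measures}\label{prelim.sec}

The two assumptions below are those of \cite{LSX} on the space and the kernel, and they are in force throughout. We impose no geometric condition on $\Omega$. All sets are measurable, and $\chi_E$ denotes both the indicator of $E$ and multiplication by it.

\subsection{Cells in a metric measure space}

\begin{assump}
We have ${\rm diam}(X)\ge1$, and there are $d,D_1,D_2>0$ such that the closed balls satisfy $D_1r^d\le\mu(B(x,r))\le D_2r^d$ for $x\in X$ and $0\le r\le{\rm diam}(X)$.
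\end{assump}

Given $0<\delta\le1$, take a maximal family of points $x_i$ with mutual distances greater than $\delta/2$. Let $\{Q_i\}$ be its Voronoi partition of $X$, with ties broken by the index. Then $B(x_i,\delta/4)\subset Q_i\subset B(x_i,\delta/2)$, and hence
\begin{equation}\label{cells.eq}
{\rm diam}(Q_i)\le\delta,\qquad v:=D_1(\delta/4)^d\le\mu(Q_i)\le D_2 .
\end{equation}
We call the $Q_i$ \emph{cells}. A bounded set meets only finitely many cells.

\subsection{Reproducing kernel spaces}

Put
\begin{gather*}
\|K\|_{\mathcal S}=\max\Big(\sup_x\|K(x,\cdot)\|_1,\ \sup_y\|K(\cdot,y)\|_1\Big),\\
\omega_\delta(K)(x,y)=\sup_{\rho(x,x'),\,\rho(y,y')\le\delta}|K(x',y')-K(x,y)|.
\end{gather*}
By Schur's test, $\|K\|_{\mathcal S}$ bounds the operator norm $\|T\|_{p\to p}$ for all $1\le p\le\infty$.

\begin{assump}\label{kernel.assump}
We have $T^2=T\ne0$, and for some $0<\theta\le1$,
\[
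\kappa:=\|K\|_{\mathcal S}+\sup_{0<\delta\le1}\delta^{-\theta}\|\omega_\delta(K)\|_{\mathcal S}<\infty .
\]
\end{assump}

Note that $\kappa\ge1$. The kernel $K^\sharp=|K|+\omega_1(K)$ satisfies
\begin{equation}\label{sharp.eq}
\|K^\sharp\|_{\mathcal S}\le\kappa,\qquad |K(x',y')|\le K^\sharp(x,y)\ \text{ if }\rho(x,x'),\,\rho(y,y')\le1.
\end{equation}
Averaging over $y\in B(y',1)$ gives $\sup|K|\le\kappa/D_1$. By H\"older's inequality and Assumption \ref{kernel.assump},
\begin{equation}\label{point.eq}
|Tu(x)|\le\kappa D_1^{-1/p}\|u\|_p,\qquad |Tu(x)-Tu(x')|\le\kappa\rho(x,x')^\theta\|u\|_\infty\ \text{ if }\rho(x,x')\le1 .
\end{equation}
Thus $Tu$ is bounded and uniformly continuous, first for $u\in L^\infty$ and then, by approximation, for $u\in L^p$. Samples always refer to this representative.

\subsection{Critical measures}

For $E\subset X$, let
\[
a(E)=\inf\{\|f\|_{2,E^c}:\ f\in V_2,\ \|f\|_2=1\}.
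\]
The inequality $a(E)>0$ is an uncertainty principle of strong annihilation type \cite{HJ}. Clearly $a(E')\ge a(E)$ if $E'\subset E$. For $Y\subset X$, let $s(Y)$ be the supremum of all $t\ge0$ such that
\[
\inf\{a(E):\ E\subset Y,\ \mu(E)\le t\}>0 .
\]
The \emph{critical measure} and the \emph{critical measure at infinity} are
\begin{equation}\label{s.def}
s_0=s(X),\qquad s_\infty=\sup\{s(X\setminus B):\ B\text{ is a ball}\}.
\end{equation}
They depend only on $V_2$, but they will govern sampling in every $V_p$. We call the setting \emph{shift-invariant} if $X=\mathbb R^d$, with the Euclidean distance and Lebesgue measure, and $K(x+k,y+k)=K(x,y)$ for all $k\in\mathbb Z^d$. The following is proved in Section \ref{s.pf}.

\begin{prop}\label{s.prop}
We have $D_1/\kappa\le s_0\le s_\infty\le\infty$. In the shift-invariant setting,
\begin{equation}\label{support.eq}
s_0=s_\infty=\inf\big\{\mu\{f\ne0\}:\ 0\ne f\in V_2\big\}.
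\end{equation}
\end{prop}

\section{Sampling and reconstruction in the presence of holes}\label{det.sec}

In this section the positions $\gamma_1,\dots,\gamma_N\in\Omega$ are arbitrary. The data are $y=f|_\Gamma+\xi$, where the noise $\xi\in\mathbb C^N$ is measured by
\[
\|\xi\|_{p,\lambda}=\Big(\lambda^{-1}\sum_{j=1}^N|\xi_j|^p\Big)^{1/p},\qquad \|\xi\|_{\infty,\lambda}=\max_j|\xi_j| .
\]

Fix $0<\delta\le1$, $0<\eta<1$ and $\zeta\ge0$, and let $N_i=\#\{j:\gamma_j\in Q_i\}$. A cell is \emph{interior} if $\mu(Q_i\cap\Omega)\ge\eta\mu(Q_i)$, and \emph{exterior} otherwise. There are at most $M/(\eta v)$ interior cells. An interior cell is \emph{sampled} if $N_i>\zeta\lambda$, and \emph{vacant} otherwise. Let $G$ be the union of the sampled and the exterior cells, and define
\begin{align*}
Ay&=\sum_{Q_i\ \rm sampled}\Big(\frac1{N_i}\sum_{j:\,\gamma_j\in Q_i}y_j\Big)\chi_{Q_i},\\
Ph&=A(h|_\Gamma)+\sum_{Q_i\ \rm exterior}\Big(\frac1{\mu(Q_i\setminus\Omega)}\int_{Q_i\setminus\Omega}h\,d\mu\Big)\chi_{Q_i}.
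\end{align*}
The averages of a concentrated signal over $Q_i\setminus\Omega$ are small, so we can treat them as if they had been observed to be zero. This is what makes boundary regularity unnecessary. Indeed, Jensen's inequality gives
\begin{equation}\label{jensen.eq}
\|Pf-A(f|_\Gamma)\|_p\le(1-\eta)^{-1/p}\|f\|_{p,\Omega^c},\qquad
\|A\xi\|_p\le(D_2/\zeta)^{1/p}\|\xi\|_{p,\lambda},
\end{equation}
where the second estimate requires $\zeta>0$.

We divide the vacant cells into two classes. Let $H$ be the union of those to be filled in, and $Z$ the union of those to be discarded. Set
\[
W=I-(I-T)^*(I-T)=T+T^*-T^*T,\qquad W_H=\chi_HW\chi_H,
\]
where $T^*$ has kernel $\overline{K(y,x)}$. If $I-W_H$ is invertible on $L^p(H)$, put
\[
J_Hu=\chi_{H^c}u+(I-W_H)^{-1}\chi_HW\chi_{H^c}u .
\]
For $p=2$, this replaces the values of $u$ on $H$ by those that minimize $\|u-Tu\|_2$. Also $J_\emptyset=I$. The algorithm is
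\begin{equation}\label{algorithm.eq}
g_0=TJ_HAy,\qquad g_n=g_0+TJ_H(\chi_G-P)g_{n-1},\quad n\ge1 .
\end{equation}
Its error is bounded in the next theorem, proved in Section \ref{det.pf}.

\begin{thm}\label{det.thm}
Let $1\le p\le\infty$. Suppose that $I-W_H$ is invertible on $L^p(H)$, that $\|J_H\|_{p\to p}\le L$, and that $q:=L\kappa\delta^\theta<1$. Then $g_n$ converges in $V_p$ to a limit $R_\Gamma y$ that is linear in $y$. If $y=f|_\Gamma+\xi$ with $f\in V_p$, then
\begin{equation}\label{det.eq}
\|R_\Gamma y-f\|_p\le\frac{L\|T\|_{p\to p}}{1-q}\Big((1-\eta)^{-1/p}\|f\|_{p,\Omega^c}+\|f\|_{p,Z}+\|A\xi\|_p\Big).
\end{equation}
The same bound holds for $\|g_n-f\|_p$ after adding $\kappa q^{n+1}\|f\|_p$.
\end{thm}

It remains to choose $H$ as large as possible while keeping $L$ independent of $\delta$. Let $W(x,y)$ be the kernel of $W$, and put
\[
m_{ij}=m_{ji}=\sup_{Q_i\times Q_j}|W(x,y)|.
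\]
Fix three more parameters $\alpha,t,\beta>0$, and set
\begin{equation}\label{b.def}
w=3\kappa^2,\qquad b=1+\frac{wt}{D_1}+\Big(\frac{wt}{D_1}\Big)^2\Big(1+\frac1\alpha\Big)^2,\qquad L=1+2bw .
\end{equation}
Call two distinct cells $Q_i,Q_j$ \emph{adjacent} if $m_{ij}\ge\beta$. We use the kernel instead of the metric here because Assumption \ref{kernel.assump} provides no uniform rate of off-diagonal decay. A \emph{cluster} is the union of the cells in a connected component of the graph induced on the vacant cells. We put a vacant cell $Q_i$ in $H$ if
\begin{enumerate}
\item[(H1)] the cluster $E$ containing $Q_i$ satisfies $\mu(E)\le t$ and $a(E)\ge\alpha$, and
\item[(H2)] $\displaystyle\sum_{Q_j\ {\rm vacant},\ m_{ij}<\beta}m_{ij}\,\mu(Q_j)\le\frac1{2b}$.
\end{enumerate}
The other vacant cells form $Z$. See Section \ref{fill.pf} for the proof of the following bound.

\begin{prop}\label{fill.prop}
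For this choice of $H$ and every $1\le p\le\infty$, the operator $I-W_H$ is invertible on $L^p(H)$, and $\|J_H\|_{p\to p}\le L$ with $L$ as in \eqref{b.def}.
\end{prop}

Since $\mu(H)<\infty$, the inverses for different $p$ agree on common domains. Hence $g_n$ and $R_\Gamma$ do not depend on $p$.

\section{Random sampling and reconstruction at the sharp threshold}\label{random.sec}

From now on $\Gamma$ is random. Fix numbers $t_0,t_1$ with
\begin{equation}\label{t.eq}
0<t_0<s_0,\qquad t_0\le t_1<s_\infty .
\end{equation}
The constants $C,C',C_1$ below depend only on $(X,\rho,\mu)$, $K$, $t_0$ and $t_1$. In particular, they are independent of $\Omega$, $N$, $p$ and $\varepsilon$. Our main result is the following.

\begin{thm}\label{main.thm}
There is a choice of the parameters in Section \ref{det.sec}, independent of $\Omega$ and $N$, with the following property. For every $\Omega\subset X$ with $0<M=\mu(\Omega)<\infty$ and every $N\ge1$, with probability at least
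\begin{equation}\label{prob.eq}
1-Ce^{-t_0N/M}-CMe^{-t_1N/M},
\end{equation}
the estimate
\begin{equation}\label{main.eq}
\|R_\Gamma(f|_\Gamma+\xi)-f\|_p\le C\big(\|f\|_{p,\Omega^c}+\|\xi\|_{p,\lambda}\big)
\end{equation}
holds simultaneously for all $1\le p\le\infty$, $f\in V_p$ and $\xi\in\mathbb C^N$.
\end{thm}

In particular, with probability at least $1-\tau$, all $f\in V_{p,\Omega,\varepsilon}$ are recovered from noiseless samples with error at most $C\varepsilon\|f\|_p$ once
\begin{equation}\label{size.eq}
N\ge M\max\Big(\frac1{t_1}\ln\frac{2CM}\tau,\ \frac1{t_0}\ln\frac{2C}\tau\Big).
\end{equation}
For fixed $\tau$, the right side is $t_1^{-1}M\ln M+O(M)$ as $M\to\infty$. The parameters give $q=1/2$, so $\lceil\log_2(1/\varepsilon)\rceil$ steps of \eqref{algorithm.eq} reach the same order of accuracy.

By Theorem \ref{det.thm}, the task is to show that cells are rarely discarded. This is the content of the next proposition, proved in Section \ref{key.pf}. Theorem \ref{main.thm} and the other upper bounds of this section are deduced in Section \ref{main.pf}.

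\begin{prop}\label{key.prop}
Assume \eqref{t.eq}. There are parameters $\eta,t,\alpha,\delta,\beta,\zeta>0$ with $L\kappa\delta^\theta=1/2$, and a finite family $\mathcal F$ of cells, all independent of $\Omega$ and $N$, such that
\[
\PP\{Q_i\subset Z\}\le\begin{cases}C_1e^{-t_0\lambda}&\text{if }Q_i\in\mathcal F,\\ C_1e^{-t_1\lambda}&\text{if }Q_i\notin\mathcal F.\end{cases}
\]
\end{prop}

The factor $\ln M$ in \eqref{size.eq} is needed to serve all signals with one sampling set. For a signal chosen independently of $\Gamma$, the same algorithm does without it.

\begin{thm}\label{single.thm}
Let $1\le p<\infty$, $\varepsilon,\tau\in(0,1)$ and $f\in V_{p,\Omega,\varepsilon}$. If
\begin{equation}\label{single.eq}
N\ge\frac M{t_0}\ln\frac1{\tau\varepsilon^p},
\end{equation}
then, with probability at least $1-\tau$, for all $\xi\in\mathbb C^N$,
\begin{equation}\label{stable.eq}
\|R_\Gamma(f|_\Gamma+\xi)-f\|_p\le C\big(\varepsilon\|f\|_p+\|\xi\|_{p,\lambda}\big).
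\end{equation}
\end{thm}

Next we show that the constant $1/s_\infty$ cannot be lowered. Define
\[
S_p(\Gamma)=\inf\big\{\|f\|_{p,\Omega^c}+\|f|_\Gamma\|_{p,\lambda}:\ f\in V_p,\ \|f\|_p=1\big\}.
\]
Suppose that some map $R$, linear or not, satisfies \eqref{stable.eq} for all $f\in V_{p,\Omega,\varepsilon}$ and all $\xi$, with a constant $C\le1/(2\varepsilon)$. Then $R(0)=0$, and the choice $\xi=-f|_\Gamma$ gives
\begin{equation}\label{lowerineq.eq}
\|f\|_p\le2C\|f|_\Gamma\|_{p,\lambda},\qquad f\in V_{p,\Omega,\varepsilon}.
\end{equation}
Hence $S_p(\Gamma)\ge\varepsilon$. The following theorem, proved in Section \ref{lower.pf}, therefore rules out every stable algorithm.

\begin{thm}\label{lower.thm}
Let $1<p\le\infty$, or let $p=1$ and assume that
\begin{equation}\label{tail.eq}
e_K(r):=\sup_{y\in X}\|K(\cdot,y)\|_{1,B(y,r)^c}\to0\quad\text{as }r\to\infty .
\end{equation}
\begin{enumerate}
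\item[(i)] If $s_\infty<t<\infty$, there are bounded sets $\Omega_M$ of measure $M$ such that, whenever $N\le t^{-1}M\ln M$, we have $S_p(\Gamma)\to0$ in probability as $M\to\infty$.
\item[(ii)] In the shift-invariant setting, the $\Omega_M$ can be taken to be cubes. For cubes, the conclusion also holds whenever $N=o(M\ln M)$, even if $s_\infty=\infty$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorems \ref{main.thm} and \ref{lower.thm} locate the threshold at $s_\infty^{-1}M\ln M$. They make no claim at the critical constant itself, and $C$ may blow up as $t_0\to s_0$ or $t_1\to s_\infty$. By Proposition \ref{s.prop}, $1/s_\infty\le\kappa/D_1$. For $d\ge1$ this is at most $20^{-d}C_*$, with $C_*$ as in Theorem \ref{LSX.thm}.
\end{rem}

We close this section with three corollaries. The first removes the logarithmic loss from the unweighted inequality in \cite[Remark 4.2]{LSX}, for small $\varepsilon$. Unlike those in \cite{DK,DKM}, its constants are not close to one, but it holds down to the threshold.

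\begin{cor}\label{ineq.cor}
With probability at least $1-C'e^{-t_0\lambda}-C'Me^{-t_1\lambda}$,
\[
\|f\|_p/C'\le\|f|_\Gamma\|_{p,\lambda}\le C'\|f\|_p
\]
for all $1\le p\le\infty$, $\varepsilon\le1/C'$ and $f\in V_{p,\Omega,\varepsilon}$.
\end{cor}

The second shows that random noise is averaged out uniformly on $X$.

\begin{cor}\label{noise.cor}
Let $\xi_1,\dots,\xi_N$ be real random variables, independent of each other and of $\Gamma$, with $\EE e^{z\xi_j}\le e^{\sigma^2z^2/2}$ for all $z\in\mathbb R$. With probability at least \eqref{prob.eq} minus $\tau$, for all $1\le p\le\infty$ and $f\in V_p$,
\[
\|R_\Gamma(f|_\Gamma+\xi)-f\|_\infty\le C'\|f\|_{p,\Omega^c}+C'\sigma\Big(\frac MN\ln\Big(2+\frac M\tau\Big)\Big)^{1/2}.
\]
\end{cor}

The third has explicit constants and uses no hole filling.

\begin{cor}\label{explicit.cor}
Let $\eta,\tau\in(0,1)$ and $C_\eta=4^d(\kappa/\eta)^{d/\theta}/(\eta D_1)$. Run \eqref{algorithm.eq} with $\delta=(\eta/\kappa)^{1/\theta}$, $\zeta=0$ and $H=\emptyset$. If $N\ge C_\eta M\ln(C_\eta M/\tau)$, then with probability at least $1-\tau$,
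\[
\|R_\Gamma(f|_\Gamma)-f\|_p\le(1-\eta)^{-2}\|T\|_{p\to p}\|f\|_{p,\Omega^c}\quad\text{for all }1\le p\le\infty,\ f\in V_p .
\]
\end{cor}

For $\eta=1/2$ and $d\ge1$, both the sampling size and the error bound are smaller than in Theorem \ref{LSX.thm}. If $p=2$ and $T$ is an orthogonal projection, the error constant tends to $1$ as $\eta\to0$. No constant below $1$ is possible in general \cite[Remark 3.1]{LSX}.

\section{Demonstrations for splines and Gaussians}\label{example.sec}

Let $\phi$ be a real Lipschitz function on $\mathbb R^d$ that decays exponentially together with its gradient, and whose integer shifts form a Riesz sequence. The dual generator $\tilde\phi$ has the same properties. The orthogonal projection onto the closed span of the shifts has kernel $K(x,y)=\sum_k\phi(x-k)\tilde\phi(y-k)$, see \cite{AG}. This kernel is shift-invariant, and it satisfies \eqref{tail.eq} and Assumption \ref{kernel.assump} with $\theta=1$.

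First let $\phi$ be the tensor product B-spline of order $r\ge2$, supported on $[0,r]^d$. The shifts that do not vanish on a given lattice cube are linearly independent polynomials there \cite{dB}. So if $f=\sum_kc_k\phi(\cdot-k)$ and $c_k\ne0$, then $f\ne0$ almost everywhere on $k+[0,r]^d$. By \eqref{support.eq}, $s_0=s_\infty=r^d$. The threshold on cubes is therefore
\[
N=r^{-d}M\ln M\qquad\text{for every }1\le p\le\infty .
\]
The splines restricted to such a cube form a space of dimension $n\sim M$, so the threshold lies below $n\ln n$ by the factor $r^d$. For the hat function on the line, it is $\frac12M\ln M$.

For splines there is also a lower bound for a single signal, valid even for noiseless data and unstable algorithms. It is proved in Section \ref{spline.pf}.

\begin{prop}\label{spline.prop}
Let $V_p$, $1\le p<\infty$, be the above spline space and let $0<\tau\le1/4$. Suppose that $M>r^d$ and that $\Omega$ contains $m$ disjoint integer translates of $[0,r]^d$. If a measurable rule $R$ satisfies
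\[
\PP\big\{\|R(\Gamma,f|_\Gamma)-f\|_p<m^{-1/p}\|f\|_p\big\}\ge1-\tau
\]
for each nonzero $f\in V_p$ vanishing outside $\Omega$, then $N\ge(r^{-d}M-1)\ln\frac m{4\tau}$.
\end{prop}

Take $\varepsilon$ small, $m=\lfloor(2C\varepsilon)^{-p}\rfloor$, and $\Omega$ a large cube. Then the proposition shows that the logarithm in \eqref{single.eq} is needed, and that Theorem \ref{single.thm} fails for every $t_0>r^d$.

Now let $\phi(x)=e^{-|x|^2}$. Every signal is real analytic, so \eqref{support.eq} gives $s_0=s_\infty=\infty$. Thus $cM\ln M$ samples suffice for \emph{every} $c>0$, with a stability constant that depends on $c$ but not on $\Omega$. By Theorem \ref{lower.thm}(ii), $o(M\ln M)$ samples on cubes do not suffice.

\section{Proofs}\label{proofs.sec}

\subsection{Proof of Proposition \ref{s.prop}}\label{s.pf}

Let $\mu(E)\le t<D_1/\kappa$ and $f\in V_2$. From $f=T\chi_Ef+T\chi_{E^c}f$ and $\sup|K|\le\kappa/D_1$ we get
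\[
\|f\|_{2,E}\le(t\kappa/D_1)\|f\|_{2,E}+\kappa\|f\|_{2,E^c}.
\]
This bounds $a(E)$ from below uniformly in $E$, so $s_0\ge D_1/\kappa$. The inequality $s_0\le s_\infty$ is immediate.

In the shift-invariant setting, let $s_*$ be the infimum in \eqref{support.eq}. Suppose that $f\in V_2$, $\|f\|_2=1$ and $\mu\{f\ne0\}=t<\infty$. For a ball $B$ and $k\in\mathbb Z^d$, the set $E_k=(k+\{f\ne0\})\setminus B$ has measure at most $t$, and
\[
a(E_k)\le\|f(\cdot-k)\|_{2,B}\to0\quad\text{as }|k|\to\infty .
\]
Hence $s_\infty\le s_*$.

Conversely, let $s_0<t<\infty$. There are $f_n\in V_2$ and sets $E_n$ with $\|f_n\|_2=1$, $\mu(E_n)\le t$ and $\|f_n\|_{2,E_n^c}\to0$. Then $\liminf\|f_n\|_\infty\ge t^{-1/2}$. After integer shifts, we may assume that $\sup_{[0,1]^d}|f_n|\ge\|f_n\|_\infty/2$. By \eqref{point.eq} and the Arzel\`a--Ascoli theorem, a subsequence converges boundedly and locally uniformly to some $f\ne0$. Fatou's lemma gives $f\in L^2$, and dominated convergence gives $Tf=f$. For $z>0$, along this subsequence,
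\[
\mu\{|f|>z\}\le\liminf_n\mu\{|f_n|>z\}\le\liminf_n\big(t+z^{-2}\|f_n\|_{2,E_n^c}^2\big)=t .
\]
Letting $z\to0$ shows that $s_*\le t$. Hence $s_*\le s_0$. \qed

\subsection{Proof of Theorem \ref{det.thm}}\label{det.pf}

On each cell $Q_i\subset G$, the function $Ph$ equals the average of $h$ against a probability measure on $Q_i$. Since ${\rm diam}(Q_i)\le\delta$, for $u\in L^p$ we have
\[
|(\chi_G-P)Tu(x)|\le\int_X\omega_\delta(K)(x,z)|u(z)|\,d\mu(z).
\]
So the operator $U=J_H(\chi_G-P)T$ has norm at most $q$ on $L^p$. Put $u_{-1}=0$ and $u_n=J_HAy+Uu_{n-1}$. Then $g_n=Tu_n$, and $g_n$ converges to $R_\Gamma y=T(I-U)^{-1}J_HAy$.

Let $f\in V_p$. Then $Wf=Tf+T^*(f-Tf)=f$, so $(I-W_H)\chi_Hf=\chi_HW\chi_{H^c}f$. This says that $J_Hf=f$. Since $J_H\chi_H=0$ and $X$ is the disjoint union of $G$, $H$ and $Z$,
\[
f=J_H(\chi_Gf+\chi_Zf)=J_H(Pf+\chi_Zf)+Uf .
\]
Therefore $u_n-f=J_H(Ay-Pf-\chi_Zf)+U(u_{n-1}-f)$, and by induction
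\[
\|u_n-f\|_p\le\frac L{1-q}\|Ay-Pf-\chi_Zf\|_p+q^{n+1}\|f\|_p .
\]
Now use $g_n-f=T(u_n-f)$ and the first estimate in \eqref{jensen.eq}. \qed

\subsection{Proof of Proposition \ref{fill.prop}}\label{fill.pf}

If $\rho(x,x'),\rho(y,y')\le1$, then \eqref{sharp.eq} gives
\[
|W(x',y')|\le K^\sharp(x,y)+K^\sharp(y,x)+\int_XK^\sharp(z,x)K^\sharp(z,y)\,d\mu(z).
\]
The right side has Schur norm at most $2\kappa+\kappa^2\le w$. Integrating in $y$, over a unit ball or over all the cells, yields
\begin{equation}\label{W.eq}
\|W\|_{p\to p}\le w,\qquad \sup_{x,y}|W(x,y)|\le w/D_1,\qquad \sup_i\sum_jm_{ij}\mu(Q_j)\le w .
\end{equation}

Consider first one set $E$ with $0<\mu(E)\le t$ and $a(E)\ge\alpha$. If $u\in L^2$ vanishes outside $E$, then
\[
\alpha\|Tu\|_2\le\|Tu\|_{2,E^c}\le\|u-Tu\|_2 .
\]
Hence $\|u\|_2\le(1+1/\alpha)\|u-Tu\|_2$, and
\[
\langle(I-W_E)u,u\rangle=\|u-Tu\|_2^2\ge(1+1/\alpha)^{-2}\|u\|_2^2 .
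\]
Thus $I-W_E$ has an inverse $S$ on $L^2(E)$, of norm at most $(1+1/\alpha)^2$. By \eqref{W.eq}, $W_E$ maps $L^{p_1}(E)$ to $L^{p_2}(E)$ with norm at most $(w/D_1)\mu(E)^{1-1/p_1+1/p_2}$. Consequently $I+W_E+W_ESW_E$ is bounded on $L^p(E)$, with norm at most $b$. Direct multiplication shows that it is a two-sided inverse of $I-W_E$ there.

Now let $E_1,\dots,E_m$ be the nonempty intersections of $H$ with the clusters. By (H1) and the monotonicity of $a$, the preceding paragraph applies to each $E_k$. For the block diagonal operator $D=\sum_kW_{E_k}$, it follows that $I-D$ has an inverse on $L^p(H)$ of norm at most $b$.

The kernel of $W_H-D$ is supported on products $Q_i\times Q_j$ of cells of $H$ lying in different clusters. For such cells $m_{ij}<\beta$. By (H2) and the symmetry of $m_{ij}$, this kernel has Schur norm at most $1/(2b)$. A Neumann series shows that $I-W_H$ has an inverse on $L^p(H)$ of norm at most $2b$. Hence $\|J_H\|_{p\to p}\le1+2bw$. \qed

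\subsection{Proof of Proposition \ref{key.prop}}\label{key.pf}

\emph{Step 1: the parameters.} They are chosen in the following order. Take $\eta<1$ so close to $1$ that $t_0/\eta^3<s_0$ and $t:=t_1/\eta^3<s_\infty$. By \eqref{s.def}, there are a ball $B$ and $\alpha>0$ such that
\begin{equation}\label{alpha.eq}
a(E)\ge\alpha\quad\text{if }\mu(E)\le t_0/\eta^3,\ \text{ or if }E\cap B=\emptyset\text{ and }\mu(E)\le t .
\end{equation}
This fixes $b$ and $L$ through \eqref{b.def}. Put $\delta=(2L\kappa)^{-1/\theta}$, which fixes the cells and $v$. Let $\ell=\lfloor t/v\rfloor+1$, so that any $\ell$ distinct cells have total measure greater than $t$. Finally, define $\beta>0$ and $\zeta>0$ by
\[
\beta=\frac1{4b\ell D_2},\qquad (1-\eta)^{-\zeta\ell}=e^{t_0(1/\eta-1)} .
\]
By \eqref{W.eq}, each cell is adjacent to at most $\Delta=w/(\beta v)$ others. Let $\mathcal F$ consist of the cells within graph distance $\ell$ of a cell that meets $B$. This family is finite. None of these choices involves $\Omega$ or $N$.

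\emph{Step 2: simultaneous vacancy.} Let $t_*\in\{t_0,t_1\}$. Consider a fixed family of at most $\ell$ cells with total measure at least $t_*/\eta^3$. We claim that
\begin{equation}\label{vacant.eq}
\PP\{\text{all cells of the family are vacant}\}\le e^{-t_*\lambda}.
\end{equation}
We may assume that all these cells are interior, since otherwise the probability is zero. The number $\nu$ of sampling positions in their union is then binomial, with $\EE\nu\ge\lambda t_*/\eta^2$. Hence
\[
\EE(1-\eta)^\nu=(1-\eta\,\EE\nu/N)^N\le e^{-\lambda t_*/\eta}.
\]
If all the cells are vacant, then $\nu\le\zeta\ell\lambda$. By Markov's inequality, this has probability at most
\[
(1-\eta)^{-\zeta\ell\lambda}e^{-\lambda t_*/\eta}\le e^{\lambda t_*(1/\eta-1)}e^{-\lambda t_*/\eta}=e^{-t_*\lambda}.
\]

\emph{Step 3: failure of {\rm(H1)}.} Fix a cell $Q_i$. Put $t_*=t_0$ if $Q_i\in\mathcal F$, and $t_*=t_1$ otherwise. Suppose that $Q_i$ is vacant, with cluster $E$.

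If $\mu(E)\le t_*/\eta^3$, then (H1) holds. For $Q_i\in\mathcal F$, this is the first case of \eqref{alpha.eq}. For $Q_i\notin\mathcal F$, the cluster has fewer than $\ell$ cells and is connected, so it misses $B$ and the second case applies.

So if (H1) fails, then $\mu(E)>t_*/\eta^3$. In that case $Q_i$ belongs to a connected family of at most $\ell$ vacant cells with total measure greater than $t_*/\eta^3$. Indeed, take the whole cluster if it has at most $\ell$ cells, and otherwise a connected subfamily of $\ell$ cells containing $Q_i$.

By traversing a spanning tree, each such family is the set of cells visited by a walk of $2\ell$ steps from $Q_i$, with pauses allowed. There are at most $(\Delta+1)^{2\ell}$ such walks. By \eqref{vacant.eq},
\[
\PP\{Q_i\text{ is vacant and (H1) fails}\}\le(\Delta+1)^{2\ell}e^{-t_*\lambda}.
\]

\emph{Step 4: failure of {\rm(H2)}.} We use an elementary symmetric polynomial, as in \cite{SSS}. Put $c_j=m_{ij}\mu(Q_j)$ if $m_{ij}<\beta$, and $c_j=0$ otherwise. Then $c_j\le1/(4b\ell)$ and $\sum_jc_j\le w$. Let
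\[
\Sigma=\sum c_{j_1}\cdots c_{j_\ell},
\]
where the sum runs over the ordered $\ell$-tuples of distinct vacant cells. Any $\ell$ distinct cells have total measure greater than $t_1/\eta^3$. Thus \eqref{vacant.eq} gives $\EE\Sigma\le w^\ell e^{-t_1\lambda}$.

If (H2) fails, the sum of the $c_j$ over the vacant cells exceeds $1/(2b)$. It still exceeds $1/(4b)$ after fewer than $\ell$ terms are deleted. Summing over $j_\ell,\dots,j_1$ in turn gives $\Sigma\ge(4b)^{-\ell}$. By Markov's inequality, (H2) fails with probability at most $(4bw)^\ell e^{-t_1\lambda}$.

Steps 3 and 4 prove the proposition with $C_1=(\Delta+1)^{2\ell}+(4bw)^\ell$. \qed

\subsection{Proofs of Theorems \ref{main.thm} and \ref{single.thm} and of the corollaries}\label{main.pf}

Take the parameters of Proposition \ref{key.prop}. Theorem \ref{det.thm}, Proposition \ref{fill.prop} and \eqref{jensen.eq} show that, for every $\Gamma$, $p$, $f\in V_p$ and $\xi$,
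\begin{equation}\label{master.eq}
\|R_\Gamma(f|_\Gamma+\xi)-f\|_p\le2\kappa L\Big(\frac{\|f\|_{p,\Omega^c}}{1-\eta}+\|f\|_{p,Z}+\Big(1+\frac{D_2}\zeta\Big)\|\xi\|_{p,\lambda}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main.thm}]
Only interior cells can lie in $Z$, so Proposition \ref{key.prop} gives
\[
\PP\{Z\ne\emptyset\}\le C_1(\#\mathcal F)e^{-t_0\lambda}+\frac{C_1M}{\eta v}e^{-t_1\lambda}.
\]
On the event $Z=\emptyset$, \eqref{master.eq} implies \eqref{main.eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single.thm}]
By Proposition \ref{key.prop} and \eqref{single.eq},
\[
\EE\|f\|_{p,Z}^p=\sum_i\PP\{Q_i\subset Z\}\|f\|_{p,Q_i}^p\le C_1e^{-t_0\lambda}\|f\|_p^p\le C_1\tau\varepsilon^p\|f\|_p^p .
\]
Since $C_1\ge1$, Markov's inequality gives $\|f\|_{p,Z}\le C_1\varepsilon\|f\|_p$ with probability at least $1-\tau$. Insert this in \eqref{master.eq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ineq.cor}]
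The lower inequality is \eqref{lowerineq.eq}, which follows from \eqref{main.eq} when $\varepsilon\le1/(2C)$.

For the upper one, let $\mu_i=\mu(Q_i\cap\Omega)\le D_2$, and define $\Lambda$ by $2^\Lambda=e^{D_2+t_1}$. By convexity,
\[
\EE(2^{N_i}-1)\le e^{\lambda\mu_i}-1\le(\mu_i/D_2)(e^{\lambda D_2}-1).
\]
Markov's inequality gives $\PP\{N_i>\Lambda\lambda\}\le(\mu_i/D_2)e^{-t_1\lambda}$. So $N_i\le\Lambda\lambda$ for all $i$, outside an event of probability at most $(M/D_2)e^{-t_1\lambda}$. Put $f^\sharp(x)=\int K^\sharp(x,y)|f(y)|\,d\mu(y)$. By \eqref{sharp.eq}, $|f(\gamma_j)|\le f^\sharp(x)$ whenever $x$ and $\gamma_j$ lie in the same cell. Outside the above event, we conclude that
\[
\|f|_\Gamma\|_{p,\lambda}\le(\Lambda/v)^{1/p}\|f^\sharp\|_p\le(1+\Lambda/v)\kappa\|f\|_p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{noise.cor}]
On the event of Theorem \ref{main.thm}, \eqref{point.eq} gives
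\[
\|R_\Gamma(f|_\Gamma)-f\|_\infty\le C\kappa D_1^{-1/p}\|f\|_{p,\Omega^c}.
\]
By \eqref{det.eq} with $f=0$, we have $\|R_\Gamma\xi\|_\infty\le2\kappa L\|A\xi\|_\infty$. Given $\Gamma$, the function $A\xi$ consists of at most $M/(\eta v)$ averages, each of more than $\zeta\lambda$ of the $\xi_j$. The subgaussian tail bound yields
\[
\PP\{\|A\xi\|_\infty>z\}\le\frac{2M}{\eta v}\exp\Big(-\frac{\zeta\lambda z^2}{2\sigma^2}\Big).
\]
Take $z^2=2\sigma^2(\zeta\lambda)^{-1}\ln(2+2M/(\eta v\tau))$ and use the linearity of $R_\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit.cor}]
Here Theorem \ref{det.thm} applies with $L=1$ and $q=\eta$, and $\eta v=1/C_\eta$. There are at most $C_\eta M$ interior cells, and each is vacant with probability at most $e^{-\lambda/C_\eta}$. So $Z=\emptyset$ with probability at least $1-\tau$, and \eqref{det.eq} gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{lower.thm}}\label{lower.pf}

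The first lemma transfers the definition of $s_\infty$ from $L^2$ to $L^p$.

\begin{lem}\label{bump.lem}
Let $p$ be as in Theorem \ref{lower.thm}, and let $s_\infty<t<\infty$. For every ball $B$ and every $\epsilon>0$, there are a bounded set $E\subset X\setminus B$ and $h\in V_p$ with $\mu(E)\le t$, $\|h\|_p=1$ and $\|h\|_{p,E^c}\le\epsilon$.
\end{lem}

\begin{proof}
Fix $t'\in(s_\infty,t)$, and let $B'$ be the ball $B$ with its radius increased by $1$. There are $f_n\in V_2$ and $F_n\subset X\setminus B'$ with $\|f_n\|_2=1$, $\mu(F_n)\le t'$ and $\|f_n\|_{2,F_n^c}\to0$. The signals $h_n=T(\chi_{F_n}f_n)$ satisfy
\[
\|h_n\|_1\le\kappa\sqrt{t'},\qquad\|h_n\|_\infty\le\kappa D_1^{-1/2},\qquad\|h_n-f_n\|_2\to0 .
\]
In particular, $h_n\in V_p$ and $\|h_n\|_{2,F_n^c}\to0$. With $p'$ the conjugate exponent, $\|h_n\|_2^2\le\|h_n\|_p\|h_n\|_{p'}$, and so $\liminf\|h_n\|_p>0$.

For $z>0$, let $E_n(z)=\{|h_n|>z\}$. For large $n$,
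\[
\mu(E_n(z))\le t'+z^{-2}\|h_n\|_{2,F_n^c}^2\le t .
\]
By \eqref{point.eq}, there is $r_z\in(0,1]$, independent of $n$, such that $|h_n|>z/2$ on $B(x,r_z)$ for each $x\in E_n(z)$. Since $\|h_n\|_{2,B'}\to0$, it follows that $E_n(z)\cap B=\emptyset$ for large $n$. Since $\|h_n\|_2$ is bounded, the number of disjoint balls $B(x,r_z)$ with $x\in E_n(z)$ is bounded independently of $n$. Thus $E_n(z)$ is covered by a bounded number of balls of radius $2$.

It remains to show that $\limsup_n\|h_n\|_{p,E_n(z)^c}\to0$ as $z\to0$. We can then take $E=E_n(z)$ and $h=h_n/\|h_n\|_p$, with $z$ small and $n$ large. For $p>1$, this follows from
\[
\|h_n\|_{p,E_n(z)^c}\le z^{1-1/p}\|h_n\|_1^{1/p}.
\]
For $p=1$, let $z_1,r>0$ and let $U_n$ be the closed $r$-neighborhood of $E_n(z_1)$. By the covering property, $\sup_n\mu(U_n)<\infty$. Split $\chi_{F_n}f_n$ into its parts inside and outside $E_n(z_1)$. Their $L^1$ norms are at most $\sqrt{t'}$ and $z_1t'+o(1)$, respectively. Hence
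\[
\limsup_n\|h_n\|_{1,E_n(z)^c}\le z\sup_n\mu(U_n)+\limsup_n\|h_n\|_{1,U_n^c}\le z\sup_n\mu(U_n)+\sqrt{t'}\,e_K(r)+\kappa z_1t' .
\]
Choose $z_1$ small and $r$ large, and then $z$ small.
\end{proof}

The second lemma is a coupon collector estimate that also controls the samples falling on the tails of the signals.

\begin{lem}\label{coupon.lem}
Let $E_1,\dots,E_m\subset\Omega$ be disjoint, with $\mu(E_k)\le t<M$. Let $h_k\in V_p$ satisfy $\|h_k\|_p=1$ and $\|h_k\|_{p,E_k^c}\le\epsilon$. Then
\begin{equation}\label{miss.eq}
\PP\{\Gamma\text{ meets every }E_k\}\le\pi:=\big(1+m(1-t/M)^N\big)^{-1},
\end{equation}
and $\PP\{S_p(\Gamma)>\epsilon+\sqrt\epsilon\}\le\pi+2\sqrt\epsilon$.
\end{lem}

\begin{proof}
Let $\nu$ be the number of sets $E_k$ missed by $\Gamma$, and let $\pi_k=\mu(E_k)/M$. For $k\ne l$, both $E_k$ and $E_l$ are missed with probability $(1-\pi_k-\pi_l)^N\le(1-\pi_k)^N(1-\pi_l)^N$. So $\EE\nu^2\le\EE\nu+(\EE\nu)^2$. The Cauchy--Schwarz inequality gives $\PP\{\nu>0\}\ge\EE\nu/(1+\EE\nu)$, which proves \eqref{miss.eq}.

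If $\nu>0$, let $k$ be the first index of a missed set and put $h=\chi_{E_k^c}h_k$. Otherwise put $h=0$. When $\nu>0$, we have $h|_\Gamma=h_k|_\Gamma$, and hence $S_p(\Gamma)\le\epsilon+\|h|_\Gamma\|_{p,\lambda}$.

Let $p<\infty$, fix $j$, and condition on all positions other than $\gamma_j$. The point $\gamma_j$ lies in at most one of the sets. So $k$ can only be the first or the second index of a set missed by the other positions, and these two indices do not depend on $\gamma_j$. Therefore $\EE|h(\gamma_j)|^p\le2\epsilon^p/M$. Summing over $j$ and using Jensen's inequality gives $\EE\|h|_\Gamma\|_{p,\lambda}\le2\epsilon$. For $p=\infty$ this bound is obvious. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower.thm}]
(i) Fix $t'\in(s_\infty,t)$. Repeated use of Lemma \ref{bump.lem} gives disjoint bounded sets $E_k$ and signals $h_k\in V_p$, $k\ge1$, with
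\[
\mu(E_k)\le t',\qquad\|h_k\|_p=1,\qquad\|h_k\|_{p,E_k^c}\le1/k .
\]
As $s_\infty<\infty$, the space $X$ is unbounded, so $\mu(X)=\infty$. Moreover, $\mu$ has no atoms. With $m=\lfloor M/t'\rfloor$, we can therefore choose a bounded set $\Omega_M\supset E_{m+1}\cup\dots\cup E_{2m}$ of measure $M$. If $N\le t^{-1}M\ln M$, then
\begin{equation}\label{diverge.eq}
m(1-t'/M)^N\ge M^{1-t'/t-o(1)}\to\infty .
\end{equation}
Now apply Lemma \ref{coupon.lem} with $\epsilon=1/m$.

(ii) Fix $\epsilon>0$, and take one pair $(E,h)$ from Lemma \ref{bump.lem} with $\mu(E)\le t'$. A cube of large measure $M$ contains $m\ge cM$ disjoint integer translates of $E$, where $c>0$ depends on $E$ only. Then \eqref{diverge.eq} holds again. Lemma \ref{coupon.lem}, applied to the translates of $h$, gives
\[
\limsup_{M\to\infty}\PP\{S_p(\Gamma)>\epsilon+\sqrt\epsilon\}\le2\sqrt\epsilon .
\]
Since $\epsilon$ is arbitrary, $S_p(\Gamma)\to0$ in probability.

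Finally, let $N=o(M\ln M)$. Take any $h\in V_1\subset V_p$ with $\|h\|_p=1$. Being integrable and uniformly continuous, $h$ vanishes at infinity. So $\|h\|_{p,E^c}\le\epsilon$ for some cube $E$. Now $m(1-\mu(E)/M)^N\ge M^{1-o(1)}$, and the same argument applies.
\end{proof}

\subsection{Proof of Proposition \ref{spline.prop}}\label{spline.pf}

Let $h_1,\dots,h_m$ be the B-splines supported on the given translates, normalized in $L^p$. Each of the $2^m$ signals $f=\sum_k\pm h_k$ vanishes outside $\Omega$ and has norm $m^{1/p}$. Suppose that $\Gamma$ misses one of the supports. Reversing the corresponding sign leaves the data unchanged and moves $f$ by $2$ in norm. So for at least half of the sign choices, the error is at least $1=m^{-1/p}\|f\|_p$.

Put $x=m(1-r^d/M)^N$. Averaging over the signs and using \eqref{miss.eq} gives $\tau\ge x/(2(1+x))$. Since $\tau\le1/4$, this implies $x\le4\tau$. Therefore
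\[
\ln\frac m{4\tau}\le N\ln\frac M{M-r^d}\le\frac{Nr^d}{M-r^d},
\]
which is the claim. \qed

\end{document}
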